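# Reducibility of the perturbed transport equation on $\mathbb T^d$ without a KAM scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the reducibility theorem of Bambusi, Langella and Montalto. The original proof rests on two KAM schemes: a quoted one that straightens the vector field, and one that diagonalizes a smoothing remainder. We replace both by a single contraction argument in weighted $\ell^1$ spaces. Only textbook pseudodifferential facts are quoted. The excluded set of frequencies has measure $O(\varepsilon)$.

## 1. The theorem

Write $\langle\xi\rangle=1+|\xi|$. Let $S^\mu$ be the class of symbols on $\mathbb T^d\times\mathbb R^d$ with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{\mu-|\beta|}$. Let $OPS^\mu$ be the corresponding class of operators, and put $\Psi^\mu=C^\infty(\mathbb T^n;OPS^\mu)$. For $\tilde\omega=(\omega,\nu)\in\Omega=[1,2]^{n+d}$ consider
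$$\partial_tu=(\nu+\varepsilon V(\omega t,x))\cdot\nabla u+\varepsilon W(\omega t)u.\tag{1}$$
Here $V\in C^\infty(\mathbb T^{n+d};\mathbb R^d)$, and $W\in\Psi^{1-\mathfrak e}$, with $\mathfrak e>0$, is a symmetric hyperbolic family: $W+W^*\in\Psi^0$. The optional symmetry hypothesis is:

**(Sym)** $V(-\varphi,-x)=V(\varphi,x)$, $W$ preserves real functions, and $W(\varphi)S=-SW(-\varphi)$, where $Su(x)=u(-x)$.

**Convention.** Let $0<\gamma\le1$ and $\eta=\varepsilon/\gamma\le 1$. Constants never depend on $\varepsilon$, $\gamma$, $\tilde\omega$ or Fourier indices. For a function $f$ from a subset of $\Omega$ to a Fréchet space, $f=\mathcal O(c)$ means that, for each continuous seminorm,
$$\|f(\tilde\omega)\|\le Cc,\qquad \|f(\tilde\omega)-f(\tilde\omega')\|\le Cc\,|\tilde\omega-\tilde\omega'|/\gamma .$$
Thus $\mathcal O$ always includes a Lipschitz bound. Continuous bilinear maps send $\mathcal O(c)\times\mathcal O(c')$ to $\mathcal O(cc')$.

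**Theorem.** *For every integer $m\ge1$ there are $\eta_*,C>0$ with the following property. If $0<\varepsilon\le\eta_*\gamma$, there is a closed set $\Omega_*\subset\Omega$ with $|\Omega\setminus\Omega_*|\le C\gamma$ on which the following statements hold.*

1. *There are operators $\mathcal U(\varphi)$, bounded and invertible on $H^\sigma$ for $|\sigma|\le m$, such that $u=\mathcal U(\omega t)v$ transforms (1) into $\partial_tv=\operatorname{diag}_{j\in\mathbb Z^d}(\lambda_j)\,v$. For $|\beta|\le m$, the strong derivatives $\partial_\varphi^\beta\mathcal U^{\pm1}:H^\sigma\to H^{\sigma-|\beta|}$ have norm at most $C$.*
2. *One has $\lambda_j=i\zeta\cdot j+z(j)+\rho_j$, where $\zeta\in\mathbb R^d$, $\zeta-\nu=\mathcal O(\varepsilon)$, $z=\mathcal O(\varepsilon)$ in $S^{1-\mathfrak e}$, and $\rho_j=\mathcal O(\varepsilon\langle j\rangle^{-m})$.*
3. *Under (Sym), all $\lambda_j$ are purely imaginary.*

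Taking $m$ large and $\gamma=\varepsilon/\eta_*$ gives the whole of [BLM, Theorem 2.4], with $\nu^{(0)}=\zeta$. The excluded measure is $O(\varepsilon)$, where the original proof gives $O(\varepsilon^a)$ for a small $a>0$.

### Previous work

The proof in [BLM] has three parts.

- It quotes the Kolmogorov–Arnold–Moser straightening theorem for vector fields, in the form of [FGMP].
- It lowers the order of $W$ by successive conjugations, following [BBM, BGMR].
- It runs a KAM scheme with derivative-losing Melnikov conditions, following [BBHM].

The later treatments of such operators that I know, for example [BM], follow this scheme. I know of no simpler proof of the full theorem, although I could not search the literature and all references are from memory.

Alazard and Shao [AS] showed that Bony's paraproducts [Bo] can replace Newton iteration in finite-dimensional conjugacy problems, including the straightening of vector fields. I borrow their idea of solving a paradifferential equation and then showing that the true error solves a homogeneous equation. Lemma 2 is a weak form of Bony's paralinearization theorem. Section 4.2 combines the classical Lie series with the gain of order used in [BGMR].

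### What is new

The main new device is a paraproduct on the *matrix indices* of time-dependent operators, whose calculus reduces to the triangle inequality (Lemma 1). It turns the infinite-dimensional diagonalization into a contraction, with the final eigenvalues among the unknowns. The same contraction straightens the vector field.

This removes both KAM schemes, together with their sequences of scales, coupled low and high norm recursions, nested parameter sets, Lipschitz extensions and infinite products. In addition, we lower the order with one exponential, for which no Egorov theorem is needed.

A reader who accepts the straightening theorem, as [BLM] does, can skip Lemma 2 and everything labelled (F).

### Quoted facts

**(A)** $OPS^\mu$ is the usual Fréchet space of pseudodifferential operators on $\mathbb T^d$, and symbols can be chosen linearly and continuously. The inclusion in $\mathcal B(H^q,H^{q-\mu})$, the adjoint and the product are continuous. So is the commutator $OPS^\mu\times OPS^{\mu'}\to OPS^{\mu+\mu'-1}$. See [RT, Chapters 4–5].

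**(B)** Let $\mathcal Cu=u\circ(\mathrm{id}+\alpha)$, where $\alpha\in C^\infty(\mathbb T^d;\mathbb R^d)$ and $\|\partial_x\alpha\|_\infty\le\frac12$. Then $\mathcal C^{\pm1}$ are bounded on each $H^q$, and $A\mapsto\mathcal CA\mathcal C^{-1}$ is continuous on $OPS^\mu$. The bounds are uniform for $\alpha$ bounded in $C^\infty$. See [H, §18.1].

**(C)** If $G\in OPS^1$ and $G+G^*\in OPS^0$, then $\partial_yu=Gu$ has a unique flow $e^{yG}$ on each $H^q$. It is uniformly bounded for $|y|\le1$ when $G$ and $G+G^*$ range over bounded sets of these classes. See [T, §0.8].

## 2. A paraproduct

We use series $A=\sum_aA_ae_a$ of two kinds.

**(F) Functions.** Here $a=(l,j)\in\mathbb Z^{n+d}$ and
$$e_a=e^{i(l\cdot\varphi+j\cdot x)},\qquad |a|=|l|+|j|,\qquad p_a=(-l,j).$$
The coefficients may be scalars, vectors or matrices.

**(M) Operator families.** Here $a=(l,j,k)\in\mathbb Z^{n+2d}$ and
$$e_au=e^{il\cdot\varphi}\,\hat u(k)\,e^{ij\cdot x},\qquad |a|=|l|+|j|+|k|,\qquad p_a=(l,k-j).$$
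The nonzero products are $e_{(l,j,k)}e_{(l',k,k')}=e_{(l+l',j,k')}$. When the identity $I$ occurs as a factor, we count it as an extra monomial of length $0$.

In both cases, $e_ae_b$ is either zero or a monomial $e_{ab}$ with
$$\big||a|-|b|\big|\le|ab|\le|a|+|b|.\tag{2}$$
Hence, for $s\ge0$, the norm $\|A\|_s=\sum\langle a\rangle^s|A_a|$ defines a Banach algebra $\mathcal A_s$.

Let $\Pi A$ be the part of $A$ with $p_a=0$, and put $A^\perp=A-\Pi A$. Thus $\Pi A$ is the mean in (F) and the time-averaged diagonal in (M). Define
$$Q\prec Y=\sum_{|a|\le|b|}Q_aY_b\,e_ae_b,\qquad R(Q,M,Y)=Q\prec(M\prec Y)-(QM)\prec Y .$$
Note that $I\prec Y=Y$. The key fact is that $R$ is twice as regular as its arguments.

**Lemma 1.** *For $s\ge0$,*
$$\|Q\prec Y\|_s\le2^s\|Q\|_0\|Y\|_s,\qquad \|QY-Q\prec Y\|_s\le2^s\|Q\|_s\|Y\|_0,$$
$$\|R(Q,M,Y)\|_{2s}\le16^s\|Q\|_s\|M\|_s\|Y\|_s .$$

*Proof.* The first two bounds follow from $|ab|\le2\max(|a|,|b|)$.

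In $R$, a nonzero term $Q_aM_bY_c\,e_ae_be_c$ carries the factor
$$\mathbf 1_{|b|\le|c|}\mathbf 1_{|a|\le|bc|}-\mathbf 1_{|ab|\le|c|}.$$
By (2), this is $1-1$ if $|c|>|a|+|b|$. It is $0-0$ if $|a|>|b|+|c|$ or $|b|>|a|+|c|$. In every remaining case the largest of the three lengths is at most twice the middle one, so $|abc|$ is at most four times the middle one. Therefore $\langle abc\rangle^2\le16\langle a\rangle\langle b\rangle\langle c\rangle$. ∎

For a smooth function $F$ on $\mathbb T^{n+d}\times\mathbb R^k$, write $F(X)$ for $\theta\mapsto F(\theta,X(\theta))$. Primes denote derivatives in the second argument.

**Lemma 2 (case (F)).** *Let $s>n+d$ be an integer and $0\le q<3s/2$. The maps*
$$X\mapsto F(X)\in\mathcal A_s,\qquad X\mapsto B_F(X):=F(X)-F'(X)\prec X\in\mathcal A_q$$
*are bounded and Lipschitz on bounded sets of $\mathbb R^k$-valued $X\in\mathcal A_s$.*

*Proof.* We have $\mathcal A_s\subset C^s\subset\mathcal A_0$, so $G(X)$ is bounded in $\mathcal A_0$ for every smooth $G$. By the chain rule, $\partial^\beta(F(X))$ is a sum of terms $G(X)\prod_i\partial^{\beta_i}X$ with $\sum|\beta_i|\le|\beta|$. Since $\|A\|_s\simeq\sum_{|\beta|\le s}\|\partial^\beta A\|_0$, it follows that $F(X)$ is bounded in $\mathcal A_s$.

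For $L\ge1$, write $X=X_1+X_2$, where $X_1$ contains the modes $|a|\le L$. Then $\|X_2\|_0\le CL^{-s}$, and the same chain rule gives $\|F(X_1)\|_{6s}\le CL^{6s}$. Decompose
$$\begin{aligned}B_F(X)={}&F(X_1)-F'(X)\prec X_1\\&+\big(F(X)-F(X_1)-F'(X)X_2\big)+\big(F'(X)X_2-F'(X)\prec X_2\big).\end{aligned}$$
The first bracket has $\mathcal A_0$ norm at most $CL^{-2s}$, by Taylor's formula. So does the second, because it involves only modes larger than $L$ of both factors. On the modes $|a|>2L^{4/3}$, the term $F'(X)\prec X_1$ vanishes, and $F(X_1)$ has $\mathcal A_0$ norm at most $CL^{6s-8s}$. Taking $N=2L^{4/3}$, we get
$$\sum_{|a|>N}|B_F(X)_a|\le CN^{-3s/2}\qquad(N\ge2).$$
As $B_F(X)$ is bounded in $\mathcal A_0$, dyadic summation bounds it in $\mathcal A_q$.

Finally, put $\tilde F(\theta,X,Y)=F'(\theta,X)Y$. The derivatives of our two maps in a direction $Y$, computed in $\mathcal A_0$, are $\tilde F(X,Y)$ and $B_{\tilde F}(X,Y)$. By what we have proved, these are bounded in $\mathcal A_s$ and $\mathcal A_q$ for $\|Y\|_s\le1$. Integration along segments gives the Lipschitz bounds. ∎

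## 3. Two small divisor problems, one contraction

Fix the integers
$$\tau=n+2d+1,\qquad\kappa=2\tau+1,\qquad s=\max(3m,\,2\kappa+3),\qquad\bar s=s+\kappa .$$
For every $s'\ge s$ we then have
$$s'+\kappa+1<3s'/2\le2s'-2.\tag{3}$$

**Problem (F).** Put $\Omega_0=\Omega$. Find $X:\mathbb T^{n+d}\to\mathbb R^d$ and $r\in\mathbb R^d$ such that
$$\big((\nu+\gamma r)\cdot\nabla-\omega\cdot\partial_\varphi\big)X=\varepsilon V(\varphi,x+X)-\gamma r.\tag{4}$$

**Problem (M).** On a closed set $\Omega_0\subset\Omega$, we are given $\Lambda=\operatorname{diag}(\Lambda_j)$ and $P$ with
$$\Lambda_k-\Lambda_j-i\nu\cdot(k-j)=\mathcal O(\varepsilon|k-j|),\qquad P=\mathcal O(\varepsilon)\ \text{ in }\mathcal A_{\bar s}.\tag{5}$$
Find $X$ and $r=\operatorname{diag}(r_j)$ such that, coefficientwise,
$$\omega\cdot\partial_\varphi X=(\Lambda+P)(I+X)-(I+X)(\Lambda+\gamma r).\tag{6}$$

After division by $\gamma$, each problem reads $\mathcal DX=g$, where $\mathcal De_a=D_ae_a$. The table gives $D_a$ and $g$, and defines $Q$ and a linear map $\delta$.

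| | (F) | (M) |
|---|---|---|
| $D_a$ | $i\gamma^{-1}(\nu\cdot j-\omega\cdot l)+ir\cdot j$ | $\gamma^{-1}(i\omega\cdot l+\Lambda_k-\Lambda_j)+r_k-r_j$ |
| $g$ | $\eta V(\varphi,x+X)-r$ | $(\gamma^{-1}P-r)(I+X)$ |
| $Q$ | $\eta(\partial_xV)(\varphi,x+X)$ | $\gamma^{-1}P-r$ |
| $\delta A$ | the Jacobian $\partial_xA$ | $A$ |

Put $M=I+\delta X$. The two cases share three properties.

- We have $\delta g=QM$, $\ \delta\mathcal D=\mathcal D\delta$ and $\|\delta A\|_q\le\|A\|_{q+1}$.
- We have $D_{ab}=D_a+D_b$, and $D_a$ grows at most linearly in $a$. Hence $\mathcal D$ obeys the Leibniz rule for $\prec$, with $\mathcal DI=0$.
- If $\Delta$ denotes the difference between two values of the parameters and unknowns, then
$$|\Delta D_a-i\gamma^{-1}p_a\cdot\Delta\tilde\omega|\le C|p_a|\big(\eta|\Delta\tilde\omega|/\gamma+\|\Delta r\|_0\big).\tag{7}$$

**Proposition 3.** *Let $\eta$ be small. In either problem there are $X=\mathcal O(\eta)$ in $\mathcal A_s$ and $r=\mathcal O(\eta)$ in $\mathcal A_{\bar s}$, defined on $\Omega_0$, which solve the problem on the closed set*
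$$\Omega'=\{\tilde\omega\in\Omega_0:\ |D_a|\ge\langle a\rangle^{-\tau}\text{ whenever }p_a\ne0\}.$$
*Moreover $|\Omega_0\setminus\Omega'|\le C\gamma$.*

*In (F), $X=\mathcal O(\eta)$ in $C^\infty$, and $X$ is odd if $V$ is even. In (M), if all $\Lambda_j$ and $P_a$ are imaginary, then so are all $r_j$.*

*Proof.* **Step 1: the contraction.** The unknowns are $X\in\mathcal A_s$ and $K\in\mathcal A_{\bar s}$, both $\mathbb R^d$-valued in (F). Set
$$r=\Pi K,\qquad Y=\sum_{p_a\ne0}\frac{\overline{D_a}}{\max(|D_a|,\langle a\rangle^{-\tau})^2}\,K_ae_a,\qquad B=g+r-Q\prec X .$$
We solve the system
$$\boxed{\,X=Y+(\delta X)\prec Y,\qquad K=B+R(Q,M,Y)-(\delta X)\prec K^\perp.\,}\tag{8}$$
Call its right side $\mathcal T(X,K)$. In (F), $\mathcal T$ preserves real functions, because $D_{-a}=\overline{D_a}$ and $|-a|=|a|$.

The function $w\mapsto\bar w/\max(|w|,c)^2$ is bounded by $c^{-1}$ and has Lipschitz constant $c^{-2}$. By (7) and $|p_a|\le|a|$, for every $q\ge0$,
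$$\begin{aligned}\|Y\|_q&\le\|K\|_{q+\kappa},\\ \|\Delta Y\|_q&\le\|\Delta K\|_{q+\kappa}+C\|K\|_{q+\kappa}\big(\|\Delta K\|_0+|\Delta\tilde\omega|/\gamma\big).\end{aligned}\tag{9}$$

Give pairs the norm $\|X\|_s+2\|K\|_{\bar s}$, and work in the ball of radius $\vartheta\le1$. In the following bounds, Lipschitz constants refer to the variables $(X,K,\tilde\omega/\gamma)$.

- In (F), take $F(\varphi,x,X)=V(\varphi,x+X)$. By Lemma 2 and (3), both $Q=\eta F'(X)\in\mathcal A_s$ and $B=\eta B_F(X)\in\mathcal A_{\bar s}$ have norm and Lipschitz constant at most $C\eta$.
- In (M), $Q\in\mathcal A_{\bar s}$ has norm at most $C(\eta+\vartheta)$ and Lipschitz constant at most $C$. Also $B=\gamma^{-1}P+(QX-Q\prec X)$, and the bracket has $\mathcal A_{\bar s}$ norm at most $C\|Q\|_{\bar s}\|X\|_0$.
- In both cases, Lemma 1 and (3) give
$$\|R(Q,M,Y)\|_{\bar s}\le C\|Q\|_{s-1}\|M\|_{s-1}\|Y\|_{s-1},\qquad\|(\delta X)\prec A\|_q\le2^q\|X\|_1\|A\|_q .$$

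So every term of $\mathcal T$ other than $Y$ either has norm and Lipschitz constant at most $C\eta$, or is multilinear with two small factors. Together with (9), this yields
$$\|\mathcal T\|\le\tfrac12\vartheta+C_0(\eta+\vartheta^2),$$
$$\|\Delta\mathcal T\|\le\tfrac12\|\Delta(X,K)\|+C_0(\eta+\vartheta)\big(\|\Delta(X,K)\|+|\Delta\tilde\omega|/\gamma\big).$$
Take $\vartheta=4C_0\eta$. For small $\eta$, the map $\mathcal T$ is a $\frac34$-contraction of the ball, for every $\tilde\omega\in\Omega_0$. The second inequality, applied to the fixed points at two parameters, shows that $(X,K)=\mathcal O(\eta)$. In particular each $D_a$ is continuous in $\tilde\omega$, so $\Omega'$ is closed.

**Step 2: the fixed point solves the problem.** The system (8) says that
$$X=M\prec Y,\qquad M\prec K^\perp=B-r+R(Q,M,Y).$$
Since $g=B-r+Q\prec X$ and $\delta g=QM$, it follows that
$$g=(\delta g)\prec Y+M\prec K^\perp .$$
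On $\Omega'$ we have $\mathcal DY=K^\perp$. The Leibniz rule applied to $X=M\prec Y$ therefore gives
$$\mathcal DX=(\delta\mathcal DX)\prec Y+M\prec K^\perp .$$
Subtracting, we find that the error $E=\mathcal DX-g\in\mathcal A_1$ satisfies $E=(\delta E)\prec Y$. Thus $\|E\|_1\le2\|Y\|_1\|E\|_1\le C\eta\|E\|_1$, and $E=0$.

**Step 3: measure.** Let $p_a\ne0$, so that $|p_a|\ge1$. Take two points of $\Omega_0$ on a line parallel to $p_a$. By (7) and $r=\mathcal O(\eta)$,
$$|\Delta D_a|\ge(1-C\eta)|p_a||\Delta\tilde\omega|/\gamma\ge|\Delta\tilde\omega|/(2\gamma).$$
Hence $\{|D_a|<\langle a\rangle^{-\tau}\}$ meets each such line in a set of diameter at most $4\gamma\langle a\rangle^{-\tau}$. By Fubini's theorem, its measure is at most $C\gamma\langle a\rangle^{-\tau}$. The sum over $a$ converges because $\tau>n+2d$.

**Step 4: smoothness in (F).** Suppose that $(X,K)=\mathcal O(\eta)$ in $\mathcal A_{s'}\times\mathcal A_{s'+\kappa}$ for an integer $s'\ge s$, and put $q=s'+\kappa+1$. By (3), (9) and Lemmas 1 and 2,
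$$K+(\delta X)\prec K^\perp=B+R(Q,M,Y)=\mathcal O(\eta)\quad\text{in }\mathcal A_q .$$
Give $\mathcal A_q$ the equivalent norm with weight $(2^q+|a|)^q$. Since $(1+y)^q\le1+2^qy$ on $[0,1]$,
$$(2^q+|ab|)^q\le\langle a\rangle\,(2^q+|b|)^q\qquad\text{if }|a|\le|b| .$$
In this norm, the operator $A\mapsto(\delta X)\prec A^\perp$ has norm at most $\|\delta X\|_1\le\frac12$, whatever the value of $q$. The same bound shows that this operator is $\mathcal O(\eta)$.

The Neumann series now gives $K=\mathcal O(\eta)$ in $\mathcal A_q$. By (9) and Lemma 1, $X=M\prec Y=\mathcal O(\eta)$ in $\mathcal A_{s'+1}$. Induction on $s'$ proves the claim, with no further restriction on $\eta$.

**Step 5: symmetry.** In (F) with $V$ even, $\mathcal T$ preserves the pairs with $X$ odd and $K$ even: for such pairs $Y,Q$ are odd and $M,B$ are even.

In (M) with imaginary data, $\mathcal T$ preserves the pairs with all $X_a$ real and all $K_a$ imaginary: for such pairs $D_a,Q_a,B_a$ are imaginary and $Y_a$ is real.

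Both conditions define closed real subspaces, which therefore contain the fixed point. ∎

## 4. Proof of the Theorem

Let $\mathfrak g=\{A\in\Psi^{1-\mathfrak e}:A+A^*\in\Psi^0\}$, equipped with the seminorms of both $A$ and $A+A^*$. It is a real Lie algebra with continuous bracket, by (A) and the identity
$$[A,G]+[A,G]^*=[A+A^*,G]-[A^*,G+G^*].$$

### 4.1. Straightening

Apply Proposition 3 to (F). Write $\alpha=X$, $\zeta=\nu+\gamma r$ and $\Omega_1=\Omega'$. Then $\zeta-\nu=\mathcal O(\varepsilon)$, and $\|\partial_x\alpha\|_\infty\le\frac12$ for small $\eta$. From now on $\tilde\omega\in\Omega_1$.

Put $\mathcal C(\varphi)u=u(x+\alpha(\varphi,x))$. By (4) and the chain rule, $w=\mathcal C(\omega t)u$ solves
$$\partial_tw=(\zeta\cdot\nabla+W_1(\omega t))w,\qquad W_1=\varepsilon\,\mathcal CW\mathcal C^{-1}.$$

We check that $W_1=\mathcal O(\varepsilon)$ in $\mathfrak g$. If $\alpha$ and $A$ depend on a real variable, then $\dot{\mathcal C}=(b\cdot\nabla)\mathcal C$ with $b=(I+\partial_x\alpha)^{-1}\dot\alpha$. Hence
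$$(\mathcal CA\mathcal C^{-1})^{\displaystyle\cdot}=[b\cdot\nabla,\mathcal CA\mathcal C^{-1}]+\mathcal C\dot A\mathcal C^{-1},$$
which has the same order as $A$. Apply this repeatedly in $\varphi$, and once along the segment from $\alpha(\tilde\omega)$ to $\alpha(\tilde\omega')$. With (A) and (B), it shows that $\mathcal CA\mathcal C^{-1}=\mathcal O(1)$ in $\Psi^\mu$ for each fixed $A\in\Psi^\mu$.

Now let $J=\det(I+\partial_x\alpha)^{1/2}$. Since $J\mathcal C$ is unitary, the cases $A=W$ and $A=W+W^*$ give $JW_1J^{-1}=\mathcal O(\varepsilon)$ in $\mathfrak g$. This operator differs from $W_1$ by $[J,W_1]J^{-1}$, which is $\mathcal O(\varepsilon)$ in $\Psi^{-\mathfrak e}\subset\mathfrak g$. This proves the claim.

### 4.2. One exponential

The map $\mathcal LA=\omega\cdot\partial_\varphi A-[\zeta\cdot\nabla,A]$ acts on symbols as $\omega\cdot\partial_\varphi-\zeta\cdot\partial_x$. The projection $\Pi$ averages symbols over $(\varphi,x)$.

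Define $\mathcal L^{-1}$ by discarding the zero Fourier mode of the symbol and dividing each other mode $a=(l,j)$ by $i(\omega\cdot l-\zeta\cdot j)$. On $\Omega_1$ the resulting multipliers are $\mathcal O(\gamma^{-1}\langle a\rangle^\kappa)$, while the modes of a symbol decay rapidly in every seminorm. So $\mathcal L^{-1}$ sends $\mathcal O(\varepsilon)$ to $\mathcal O(\eta)$ in every $\Psi^\mu$. Both $\mathcal L^{-1}$ and $\Pi$ commute with adjoints, so their bounds also hold in $\mathfrak g$.

Put $q=\bar s+\tau$ and fix an integer $N$ with $N\mathfrak e\ge3q+3$. Given $Z=\mathcal O(\varepsilon)$ in $\mathfrak g$, let
$$G=\mathcal L^{-1}Z,\qquad\operatorname{ad}A=[A,G],$$
so that $\mathcal LG=Z^\perp$. By (C) and Duhamel's formula, the substitution $w=e^Gw_1$ produces the generator
$$\zeta\cdot\nabla+e^{-G}W_1e^G-\int_0^1e^{-yG}Z^\perp e^{yG}\,dy .$$
By Taylor's formula in $y$, this equals $\zeta\cdot\nabla+\Pi Z+P$, where
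$$P=\Phi(Z)-Z+\int_0^1\frac{(1-y)^{N-1}}{(N-1)!}\,e^{-yG}\operatorname{ad}^N\!\Big(W_1-\frac{1-y}{N}Z^\perp\Big)e^{yG}\,dy\tag{10}$$
and
$$\Phi(Z)=W_1+\sum_{k=1}^{N-1}\frac1{k!}\operatorname{ad}^k\Big(W_1-\frac{Z^\perp}{k+1}\Big).$$

The map $\Phi$ preserves the property of being $\mathcal O(\varepsilon)$ in $\mathfrak g$. A commutator with an element of $\mathfrak g$ lowers the order by $\mathfrak e$. Hence, by multilinearity, if two such arguments differ by $\mathcal O(\varepsilon)$ in $\Psi^\mu$, their images differ by $\mathcal O(\varepsilon)$ in $\Psi^{\mu-\mathfrak e}$.

Choose $Z=\Phi^N(0)$, the $N$-th iterate. Since $\Phi(0)=W_1$, we obtain
$$\Phi(Z)-Z=\mathcal O(\varepsilon)\quad\text{in }\Psi^{1-(N+1)\mathfrak e}\subset\Psi^{-3q-2}.$$
The $N$-fold commutator in (10) satisfies the same bound.

We need only Sobolev bounds for the integral in (10). By (C) and the formula
$$e^{yG}-e^{yG'}=\int_0^ye^{(y-y')G}(G-G')e^{y'G'}\,dy',$$
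each $\varphi$-derivative or parameter difference of $e^{yG}$ costs at most one space derivative. So $\partial_\varphi^\beta e^{yG}=\mathcal O(1)$ in $\mathcal B(H^h,H^{h-|\beta|-1})$ for all real $h$ and $|y|\le1$. Therefore
$$\partial_\varphi^\beta P=\mathcal O(\varepsilon)\quad\text{in }\mathcal B(H^{-q},H^q)\qquad(|\beta|\le q).$$
Taking matrix elements and integrating by parts in $\varphi$ gives
$$P_{(l,j,k)}=\mathcal O\big(\varepsilon\langle l\rangle^{-q}\langle j\rangle^{-q}\langle k\rangle^{-q}\big).$$
Since $q=\bar s+\tau$, it follows that $P=\mathcal O(\varepsilon)$ in $\mathcal A_{\bar s}$.

The operator $\Pi Z$ is a Fourier multiplier with symbol $z=\mathcal O(\varepsilon)$ in $S^{1-\mathfrak e}$. Put $\Lambda_j=i\zeta\cdot j+z(j)$. Both $\zeta-\nu$ and $\nabla_\xi z$ are $\mathcal O(\varepsilon)$, uniformly in $\xi$. Thus $\partial_tw_1=(\Lambda+P(\omega t))w_1$, and (5) holds on $\Omega_1$.

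### 4.3. Diagonalization

Apply Proposition 3 to (M) with $\Omega_0=\Omega_1$. It gives $X$, $r$ and a closed set $\Omega_*=\Omega'$. The two measure bounds add up to $|\Omega\setminus\Omega_*|\le C\gamma$. Set
$$\mathcal U=\mathcal C^{-1}e^G(I+X),\qquad\lambda_j=i\zeta\cdot j+z(j)+\gamma r_j .$$

For small $\eta$ we have $\|X\|_s\le\frac12$, so $(I+X)^{-1}-I$ is bounded in $\mathcal A_s$. The norm of $\partial_\varphi^\beta e_a$ on $H^h$ is at most $\langle a\rangle^{|\beta|+|h|}$. Since $s\ge3m$, the families $(I+X)^{\pm1}$ are bounded in $C^m(\mathbb T^n;\mathcal B(H^h))$ for $|h|\le2m$. Each $\varphi$-derivative of $\mathcal C^{\pm1}$ or $e^{\pm G}$ costs at most one space derivative. This proves the bounds on $\mathcal U^{\pm1}$.

All terms of (6) are bounded from $H^\sigma$ to $H^{\sigma-1}$, so (6) holds as an operator identity. It says that $w_1=(I+X)v$ transforms the equation for $w_1$ into $\partial_tv=\operatorname{diag}(\lambda_j)v$. This proves statement 1. Statement 2 follows because $\gamma r=\mathcal O(\varepsilon)$ in $\mathcal A_{\bar s}$ and $\bar s\ge m$.

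### 4.4. Symmetry

Let $Tu(x)=\overline{u(-x)}$ and $A^\sharp(\varphi)=TA(-\varphi)T$. The operation $\sharp$ preserves products and conjugates every matrix coefficient $A_a$.

Under (Sym), $W^\sharp=-W$. Also $\alpha$ is odd, so $\mathcal C^\sharp=\mathcal C$ and $W_1^\sharp=-W_1$. The multipliers of $\mathcal L^{-1}$ are imaginary. Hence $Z^\sharp=-Z$ implies $G^\sharp=G$, and then $\Phi(Z)^\sharp=-\Phi(Z)$. Our choice $Z=\Phi^N(0)$ therefore satisfies $Z^\sharp=-Z$.

Uniqueness in (C) gives $(e^{yG})^\sharp=e^{yG}$, and (10) gives $P^\sharp=-P$. So all $\Lambda_j$ and $P_a$ are imaginary. By Proposition 3, all $r_j$ are imaginary, and hence so are all $\lambda_j$. This proves statement 3 and completes the proof. ∎
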